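\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\noindent
{\Large\bf Entropic variation and semimartingale functions of Markov processes}\\[4mm]

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
Beznea and C\^{\i}mpean identified the functions which turn a right process into a quasimartingale with the differences of finite excessive functions. We extend their theorem to all semimartingales. To a measurable function $u$ and an arbitrary Markov process $X$ we attach an entropic variation $V_\e(u)$, and we show that it is the minimum of mean variation plus relative entropy. It determines, for each initial law separately, the exact time up to which $u(X)$ is a semimartingale; the quasimartingale theorem is the limit $\e\to0$. For a right process, $u(X)$ is a semimartingale if and only if $u=u_1-u_2$, where $1-e^{-u_i}$ is $1$-excessive and $u_i(X)$ has locally bounded paths. Equivalently, $u$ is a difference of finite excessive functions of a right process equivalent in law to the $1$-subprocess. We characterize the processes for which the boundedness condition can be omitted.

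\section{Introduction}

Let $X=(\Omega,\F,\F_t,X_t,\PP^x)$ be a Markov process on $E$ with transition function $(P_t)_{t\ge0}$, and let $u:E\to\mathbb R$. For right processes, \c{C}inlar, Jacod, Protter and Sharpe \cite{CJPS80} described the functions $u$ such that $u(X)$ is a semimartingale under every $\PP^x$. They are differences of $1$-excessive functions locally, that is, on each member of a sequence of finely open sets which exhausts the paths. A counterpart for symmetric Dirichlet forms is due to Fukushima \cite{Fu99}. Beznea and C\^{\i}mpean (\cite{BeCi18}, Theorem 2.6 and Corollary 2.7; see also \cite{BeCi17}) obtained a more precise result for the smaller class of quasimartingales. The mean variation of $u(X)$ under $\PP^x$ is the value at $x$ of
$$
V(u)=\sup_\tau\Big\{\sum_{i=1}^nP_{t_{i-1}}|u-P_{t_i-t_{i-1}}u|+P_{t_n}|u|\Big\},
$$
and if $u$ is finely continuous and $P_t|u|<\infty$ for all $t$, then $u$ is a difference of two excessive functions on $[V(u)<\infty]$. This description is global and explicit, and it treats each starting point separately. For one-dimensional diffusions, the loss of the semimartingale property at a hitting time was studied in \cite{MiUr}, and functions of a stopped Brownian motion in \cite{CrUr}, Appendix B. Recent quantitative extensions of the mean variation, without Markov structure, can be found in \cite{KlRz26}.

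Our purpose is to give a description with the same three features for all semimartingales. We replace $P_t$ by the nonlinear semigroup $f\mapsto-\e^{-1}\log P_t(e^{-\e f})$, which leads to a function $V_\e(u)$ defined without any integrability assumption. The paper is organized as follows.

In Section 2 we prove (Theorem \ref{main}) that, if $u(X)$ is right continuous in $\PP^x$-probability,
\begin{equation}\label{intro}
V_\e(u)(x)=\min_{\QQ}\Big\{\Var^{\QQ}(u(X))+\frac1\e H(\QQ|\PP^x)\Big\},
\end{equation}
where $H$ is the relative entropy. When this continuity holds for all $x$, $V_\e(u)$ is the least $w\ge|u|$ such that $1-e^{-\e(w+\theta u)}$ is excessive for every $\theta\in[-1,1]$. Letting $\e\to0$ we recover the decomposition of \cite{BeCi18}, now for any Markov process on a measurable space and under a continuity assumption which involves only the given initial law.

Section 3 concerns the function $V^\alpha_\e(u)$ obtained from $(e^{-\alpha t}P_t)_{t\ge0}$, $\alpha>0$. By Theorem \ref{semi}, $V^\alpha_\e(u)(X)$ explodes exactly at the time $\rho$ at which $u(X)$ ceases to be a semimartingale, and
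$$
\lim_{\e\to0}e^{-\e V^\alpha_\e(u)(x)}=1-\EE^x[e^{-\alpha\rho}].
$$
Thus $(e^{-\alpha t}u(X_t))_t$ is a quasimartingale if and only if $V_\e^\alpha(u)(x)=O(1)$, and a semimartingale if and only if $V^\alpha_\e(u)(x)=o(1/\e)$. The strong Markov property is not used. For right processes we deduce a global decomposition $u=u_1-u_2$, with $1-e^{-u_i}$ $1$-excessive, which serves for every initial law making $u(X)$ a semimartingale (Corollary \ref{decomp}). It implies the local description of \cite{CJPS80}.

In Section 4 we show that for a semimartingale function the minimizers in (\ref{intro}), taken for the $1$-subprocess, form a right process. Hence every semimartingale function becomes a quasimartingale function after exponential killing and an equivalent Markovian change of measure (Theorem \ref{markov}). This is a Markovian form of Dellacherie's theorem that a semimartingale is a quasimartingale on compact intervals under some equivalent law; see \cite{DeMe82}, Chapter VII.

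The last section deals with sharpness. Finiteness of $u_1$ and $u_2$ is sufficient for the semimartingale property precisely when all bounded $1$-excessive functions are regular (Theorem \ref{regular}). We apply this to Brownian motion, and we observe that $1-e^{-y}$ cannot be replaced by an unbounded function.

Several ideas are borrowed. The construction of $V_\e(u)$ is an envelope in the manner of Nisio \cite{Ni76}. On a fixed partition, (\ref{intro}) is a form of the duality between exponential utility and entropy \cite{Fr00,DGRSSS02}, and the convergence of the minimizers follows an argument of Csisz\'ar \cite{Cs75}. Kardaras and Platen \cite{KaPl11} used discrete-time optimization to write a positive process as a quotient of supermartingales, and thereby as a semimartingale. That entropy minimization can preserve the structure of a process is known for L\'evy processes \cite{EsSc05}.

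\section{Entropic variation for Markov processes}

We begin with some facts which do not involve the Markov property. Let $Z$ be a real-valued $(\F_t)$-adapted process and $\QQ$ a probability on $\F$, with expectation $\QQ[\,\cdot\,]$. For a partition $\tau:0=t_0<t_1<\dots<t_n<\infty$ put
$$
\Var_\tau^\QQ(Z):=\QQ\Big[\sum_{i=1}^n\big|\QQ[Z_{t_i}-Z_{t_{i-1}}|\F_{t_{i-1}}]\big|+|Z_{t_n}|\Big],
$$
with the value $\infty$ if some $Z_{t_i}$ is not integrable, and $\Var^\QQ(Z):=\sup_\tau\Var^\QQ_\tau(Z)$. A right continuous $Z$ with $\Var^\QQ(Z)<\infty$ is a {\it quasimartingale}. We denote by $\G(Z)$ the set of all random variables
\begin{equation}\label{G}
G=\sum_{i=1}^n\xi_i(Z_{t_i}-Z_{t_{i-1}})+|Z_{t_n}|,
\end{equation}
where $\tau$ is any partition and $\xi_i$ is $\F_{t_{i-1}}$-measurable with $|\xi_i|\le1$. A sequence of partitions is {\it exhausting} if it is increasing and its union is dense in $\mathbb R_+$. The next lemma rests on classical arguments of Rao \cite{Ra69} and Burkholder \cite{Bu66}.

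\begin{lem}\label{var}
i) $\Var^\QQ_\tau(Z)$ increases with $\tau$, and it is lower semicontinuous in $\QQ$ for the total variation norm.

ii) If $Z$ is right continuous in $\QQ$-probability and $(\pi_l)_l$ is exhausting, then $\Var^\QQ_{\pi_l}(Z)\nearrow\Var^\QQ(Z)$.

iii) $\QQ(|G|>K)\le20\,\Var^\QQ(Z)/K$ for all $G\in\G(Z)$ and $K>0$.
\end{lem}

\begin{proof}
i). If $Z=Y^1-Y^2$ on $\tau$, with non-negative supermartingales $Y^1,Y^2$, then $\Var^\QQ_\tau(Z)\le\QQ[Y_0^1+Y_0^2]$. When $\Var^\QQ_\tau(Z)<\infty$, equality holds for the decomposition
$$
Y^{1,2}_{t_k}:=\QQ\Big[\sum_{i>k}\big(\QQ[Z_{t_{i-1}}-Z_{t_i}|\F_{t_{i-1}}]\big)^{\pm}+Z_{t_n}^{\pm}\,\Big|\,\F_{t_k}\Big].
$$
Hence $\Var_\tau^\QQ(Z)$ increases with $\tau$ and dominates each $\QQ[|Z_{t_i}|]$. Let $Z^{(c)}:=(Z\wedge c)\vee(-c)$, $c>0$. The identity $Z\wedge c=Y^1\wedge(Y^2+c)-Y^2$ and its analogue for $-Z$ show that truncation does not increase $\Var^\QQ_\tau$. Therefore
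\begin{equation}\label{trunc}
\Var^\QQ_\tau(Z)=\sup_c\Var^\QQ_\tau(Z^{(c)}).
\end{equation}
Indeed, if all $Z_{t_i}$ are integrable we use dominated convergence, and otherwise both sides are infinite. For a bounded process, $\Var_\tau^\QQ$ is the supremum of $\QQ[G]$ over the bounded variables (\ref{G}) based on $\tau$. This gives the semicontinuity.

ii). By (\ref{trunc}) we may assume $Z$ bounded. In (\ref{G}), keep the $\xi_i$ and replace $t_1,\dots,t_n$ by slightly larger points of $\bigcup_l\pi_l$. The new variable is again of the form (\ref{G}), and its expectation is arbitrarily close to $\QQ[G]$.

iii). Take the above $Y^j$, $j=1,2$, and the Doob decomposition $S=S_0+M-A$ of $S:=Y^j\wedge K$. Then $\QQ[A_{t_n}]\le\QQ[Y_0^j]$. Since $K-S$ is a non-negative submartingale,
$$
\QQ[M_{t_n}^2]\le\QQ[(K-S_{t_n})^2-(K-S_0)^2]\le2K\,\QQ[Y^j_0].
$$
So, outside an event of probability at most $4\QQ[Y_0^j]/K$, each of $\max_iY^j_{t_i}$, $A_{t_n}$ and $|\sum_i\xi_i(M_{t_i}-M_{t_{i-1}})|$ is at most $K$. Thus $\QQ(|G|>5K)\le4\Var^\QQ(Z)/K$.
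\end{proof}

The relative entropy is $H(\QQ|\PP):=\QQ[\log\frac{d\QQ}{d\PP}]$ if $\QQ\ll\PP$, and $\infty$ otherwise. It is lower semicontinuous in $\QQ$ for the total variation norm. It satisfies Pinsker's inequality $\|\QQ-\PP\|^2\le2H(\QQ|\PP)$, and $\QQ[F]+H(\QQ|\PP)\ge-\log\PP[e^{-F}]$ for bounded $F$.

From now on $(E,\mathcal B)$ is any measurable space and $(P_t)_{t\ge0}$ is a sub-Markovian transition function on it, with $P_0=I$ and $(t,x)\mapsto P_tf(x)$ measurable. We make it Markovian on $E_\Delta=E\cup\{\Delta\}$ by adding a trap. Functions given on $E$ are set equal to $0$ at $\Delta$; thus $e^{-f}(\Delta)=1$. For each probability $\mu$ on $E_\Delta$, the process $X$ is under $\PP^\mu$ an $(\F_t)$-Markov process with this transition function and initial law $\mu$. A measurable $s:E\to[0,\infty]$ is {\it $\alpha$-excessive} if $e^{-\alpha t}P_ts\nearrow s$ as $t\searrow0$, and {\it excessive} if $\alpha=0$. By a {\it right process} we mean one with Lusin state space and Borel transition function. For such a process, the finely continuous Borel functions are those which are a.s.\ right continuous along the paths; see \cite{BlGe68,Sh88}.

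We fix a measurable $u:E\to\mathbb R$ and write $Z:=u(X)$.

\medskip\noindent
{\bf Notations.} Let $\e>0$. For measurable $[0,\infty]$-valued $f$ and $w$, with $w\ge|u|$, set
$$
T_tf:=-\frac1\e\log P_t(e^{-\e f}),\qquad N_tw:=\sup_{|\theta|\le1}\{T_t(w+\theta u)-\theta u\}.
$$
By continuity, the supremum may be restricted to rational $\theta$, so $N_tw$ is measurable. The operators $N_t$ are monotone, $N_tw\ge|u|$, and $N_sN_tw\ge N_{s+t}w$ because $T_sT_t=T_{s+t}$. Consequently
$$
V_{\e,\tau}(u):=N_{t_1}N_{t_2-t_1}\cdots N_{t_n-t_{n-1}}|u|
$$
increases with $\tau$. Let $\tau_l:=\{k2^{-l}:0\le k\le l2^l\}$ and $D:=\bigcup_l\tau_l$. The {\it entropic variation} of $u$ is
$$
V_\e(u):=\sup_lV_{\e,\tau_l}(u).
$$
With $P_t$ in place of $T_t$ one gets $N_tw=P_tw+|u-P_tu|$, and $V_{\e,\tau}(u)$ becomes the sum in the definition of $V(u)$.

\begin{defi}
A probability $\mu$ on $E_\Delta$ is {\rm $u$-continuous} if $u(X)$ is right continuous in $\PP^\mu$-probability. A property holds {\rm $u$-a.e.} if it holds $\mu$-a.e.\ for every $u$-continuous $\mu$.
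\end{defi}

If $\mu$ is $u$-continuous then so is $\mu P_t$; hence $P_t$ and $N_t$ preserve inequalities which hold $u$-a.e. If every $\delta_x$ is $u$-continuous, then ``$u$-a.e.'' means ``everywhere''. This is the case when $X$ is a right process and $u$ is finely continuous.

We can now state the main result of this section.

\begin{thm}\label{main}
For every real-valued measurable $u$ and every $\e>0$ we have:

i) If $\mu$ is $u$-continuous, then
\begin{equation}\label{formula}
-\frac1\e\log\mu\big(e^{-\e V_\e(u)}\big)=\inf_\QQ\Big\{\Var^\QQ(u(X))+\frac1\e H(\QQ|\PP^\mu)\Big\}.
\end{equation}
If the infimum is finite, it is attained by exactly one probability.

ii) For each $\theta\in[-1,1]$, the function $1-e^{-\e(V_\e(u)+\theta u)}$ is $u$-a.e.\ equal to an excessive function with values in $[0,1]$.

iii) If $w\ge|u|$ and $1-e^{-\e(w+\theta u)}$ is excessive for all $\theta\in[-1,1]$, then $V_\e(u)\le w$.

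iv) As $\e\searrow0$, $V_\e(u)$ increases to a function $V_0(u)$ such that $\mu(V_0(u))=\Var^{\PP^\mu}(u(X))$ for every $u$-continuous $\mu$. The functions $V_0(u)\pm u$ are $u$-a.e.\ equal to excessive functions.
\end{thm}

Taking excessive versions of $\frac12(V_0(u)\pm u)$ we obtain the following consequence. For a right process and a finely continuous $u$ it gives the decomposition in \cite{BeCi18}, Theorem 2.6, iii) and Corollary 2.7.

\begin{coro}\label{quasi}
There are excessive functions $u_1,u_2$ such that $\Var^{\PP^\mu}(u(X))=\mu(u_1+u_2)$ for every $u$-continuous $\mu$. When this number is finite, $u(X_t)=u_1(X_t)-u_2(X_t)$ $\PP^\mu$-a.s.\ for each $t\ge0$.
\end{coro}

To prove Theorem \ref{main} we first solve the problem on one partition $\tau:0=t_0<\dots<t_n$. Put $w_n:=|u|$ and $w_{i-1}:=N_{t_i-t_{i-1}}w_i$, so that $w_0=V_{\e,\tau}(u)$. If $w_i$ is finite, then
\begin{equation}\label{concave}
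\theta\longmapsto T_{t_i-t_{i-1}}(w_i+\theta u)(x)-\theta u(x)
\end{equation}
is finite and continuous on $[-1,1]$, and concave by H\"older's inequality. Hence all the $w_i$ are finite. Let $\theta_i(x)$ be the least maximizer of (\ref{concave}). It is measurable in $x$, since $\theta_i(x)\le c$ if and only if the maxima over $[-1,c]$ and $[-1,1]$ agree. For an arbitrary initial law $\mu$ define
$$
G_{\tau,k}:=\sum_{i>k}\theta_i(X_{t_{i-1}})(Z_{t_i}-Z_{t_{i-1}})+|Z_{t_n}|,\qquad G_\tau:=G_{\tau,0},
$$
$$
m_\tau:=-\frac1\e\log\mu(e^{-\e w_0}),\qquad J_\tau(\QQ):=\Var^\QQ_\tau(Z)+\frac1\e H(\QQ|\PP^\mu).
$$
The Markov property and backward induction give
\begin{equation}\label{dp}
\EE^\mu[e^{-\e G_{\tau,k}}|\F_{t_k}]=e^{-\e w_k(X_{t_k})},\qquad0\le k\le n.
\end{equation}
In particular $\QQ^\mu_\tau:=e^{-\e(G_\tau-m_\tau)}\cdot\PP^\mu$ is a probability.

\begin{lem}\label{one}
We have $J_\tau(\QQ_\tau^\mu)=m_\tau$, and for every probability $\QQ$
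\begin{equation}\label{gap}
J_\tau(\QQ)\ge m_\tau+\frac1\e H(\QQ|\QQ^\mu_\tau).
\end{equation}
Moreover, $((w_k\pm u)(X_{t_k}))_{0\le k\le n}$ are $\QQ_\tau^\mu$-supermartingales.
\end{lem}

\begin{proof}
Let $p_i:=P_{t_i-t_{i-1}}$ and
$$
d_i(x,y):=\exp\big\{-\e\big[w_i(y)+\theta_i(x)(u(y)-u(x))-w_{i-1}(x)\big]\big\}.
$$
Then $q_i(x,dy):=d_i(x,y)p_i(x,dy)$ is a Markov kernel, and
\begin{equation}\label{product}
\frac{d\QQ_\tau^\mu}{d\PP^\mu}=e^{-\e(w_0(X_0)-m_\tau)}\prod_{i=1}^nd_i(X_{t_{i-1}},X_{t_i}).
\end{equation}
So under $\QQ^\mu_\tau$ the conditional law of $X_{t_i}$ given $\F_{t_{i-1}}$ is $q_i(X_{t_{i-1}},\cdot)$.

We claim that $u\in L^1(q_i(x,\cdot))$ for every $x$, and that
\begin{equation}\label{foc}
\theta_i\,(q_iu-u)=|q_iu-u|.
\end{equation}
Since $w_i+\theta u\ge(1-|\theta|)|u|$, the function (\ref{concave}) is differentiable on $(-1,1)$, and its derivative has the sign of the absolutely convergent integral
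$$
I(\theta):=\int(u(y)-u(x))\,e^{-\e(w_i+\theta u)(y)}\,p_i(x,dy).
$$
If $|\theta_i(x)|<1$, then $I(\theta_i(x))=0$ and the claim follows. If $\theta_i(x)=1$, then $I\ge0$ on $[0,1)$ by concavity. For these $\theta$ the integrand is bounded above by $\sup_{z\ge0}ze^{-\e z}+|u(x)|$. By Fatou's lemma $I(1)$ is absolutely convergent and non-negative, which is the claim. The case $\theta_i(x)=-1$ is symmetric.

As $ze^{-\e z}$ is bounded on $\mathbb R_+$, the function $w_i+\theta_i(x)u$ is $q_i(x,\cdot)$-integrable, and hence so is $w_i$. By (\ref{foc}),
$$
w_{i-1}(x)-q_iw_i(x)-|q_iu-u|(x)=\frac1\e H\big(q_i(x,\cdot)|p_i(x,\cdot)\big)\ge0.
$$
For the same reason $w_0(X_0)$ is $\QQ^\mu_\tau$-integrable. This proves the supermartingale property, and with it the $\QQ_\tau^\mu$-integrability of each $Z_{t_i}$. Now (\ref{foc}) gives $\Var_\tau^{\QQ_\tau^\mu}(Z)=\QQ^\mu_\tau[G_\tau]$, while $H(\QQ_\tau^\mu|\PP^\mu)=\e(m_\tau-\QQ^\mu_\tau[G_\tau])$. Thus $J_\tau(\QQ^\mu_\tau)=m_\tau$.

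Finally, if $J_\tau(\QQ)<\infty$, then $G_\tau\in L^1(\QQ)$ and $\QQ[G_\tau]\le\Var_\tau^\QQ(Z)$, so
$$
H(\QQ|\QQ^\mu_\tau)=H(\QQ|\PP^\mu)+\e(\QQ[G_\tau]-m_\tau)\le\e(J_\tau(\QQ)-m_\tau).
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $v:=V_\e(u)$.

i). Let $J:=\sup_\tau J_\tau$, let $(\pi_l)_l$ be {\it any} exhausting sequence, and put $m:=\lim_lm_{\pi_l}$. By (\ref{gap}), $J\ge m$. Suppose that $m<\infty$. For $k\le l$,
$$
m_{\pi_l}=J_{\pi_l}(\QQ^\mu_{\pi_l})\ge J_{\pi_k}(\QQ^\mu_{\pi_l})\ge m_{\pi_k}+\frac1\e H(\QQ^\mu_{\pi_l}|\QQ^\mu_{\pi_k}).
$$
By Pinsker's inequality, $\QQ^\mu_{\pi_l}$ converges in total variation to some $\QQ^*\ll\PP^\mu$. Semicontinuity gives $J_{\pi_k}(\QQ^*)\le m$ for all $k$, so $J(\QQ^*)=m$ by Lemma \ref{var}, ii). If $J(\QQ)=m$, then $H(\QQ|\QQ^\mu_{\pi_l})\to0$ by (\ref{gap}), hence $\QQ=\QQ^*$. Taking $\pi_l=\tau_l$ we obtain i). We have also proved that, for every exhausting sequence,
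\begin{equation}\label{any}
\lim_l\mu\big(e^{-\e V_{\e,\pi_l}(u)}\big)=\mu(e^{-\e v}),
\end{equation}
and that $\QQ^\mu_{\pi_l}$ converges in total variation to the minimizer when (\ref{formula}) is finite.

ii). Set $h_\theta:=e^{-\e(v+\theta u)}\le1$. For $r>0$ let $\pi_l:=\tau_l\cup(r+\tau_l)$ and $v':=\lim_lV_{\e,\pi_l}(u)\ge v$. By (\ref{any}), $v'=v$ $u$-a.e. If $r\in D$, then each $\pi_l$ is contained in some $\tau_k$, so $v'=v$ everywhere. Since $N_rV_{\e,\tau_l}(u)\le v'$, letting $l\to\infty$ we get
\begin{equation}\label{sub}
P_rh_\theta\ge h_\theta\quad\mbox{everywhere if }r\in D,\mbox{ and $u$-a.e.\ for each }r\ge0.
\end{equation}
Let $g_l:=2^l\int_0^{2^{-l}}P_rh_\theta\,dr$. Then
$$
P_tg_l-g_l=2^l\int_0^tP_r(P_{2^{-l}}h_\theta-h_\theta)\,dr\in[0,2^lt],
$$
so $1-g_l$ is excessive. Also $g_l=\frac12(g_{l+1}+P_{2^{-l-1}}g_{l+1})\ge g_{l+1}$. Put $\widetilde h_\theta:=\lim_lg_l$. Then $1-\widetilde h_\theta$ is excessive, and $\widetilde h_\theta\ge h_\theta$ $u$-a.e.\ by (\ref{sub}) and Fubini's theorem.

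For the opposite inequality, let $a:=1\wedge e^{\e\theta u}$ and $b:=1\wedge e^{-\e\theta u}$, so that $ah_\theta=bh_0$. If $\mu$ is $u$-continuous, then as $r\to0$
$$
\mu(|aP_rh_\theta-bP_rh_0|)\le\EE^\mu\big[|a(X_r)-a(X_0)|+|b(X_r)-b(X_0)|\big]\to0.
$$
Hence $\widetilde h_\theta=e^{-\e\theta u}\widetilde h_0$ $u$-a.e. Let $w:=|u|\vee(-\e^{-1}\log\widetilde h_0)$. Since $\widetilde h_{\pm1}\le1$, we have $w=-\e^{-1}\log\widetilde h_0$ $u$-a.e., and so $\widetilde h_\theta=e^{-\e(w+\theta u)}$ $u$-a.e. The inequalities $P_t\widetilde h_\theta\ge\widetilde h_\theta$, for rational $\theta$, give $N_tw\le w$ $u$-a.e. By iteration $v\le w$ $u$-a.e., that is, $\widetilde h_\theta\le h_\theta$ $u$-a.e.

iii). The hypothesis gives $N_tw\le w$ for all $t$, and we iterate.

iv). By Jensen's inequality $T_tf$ increases as $\e$ decreases, and hence so does $V_\e(u)$. Therefore
$$
\e^{-1}\big(1-e^{-\e(V_\e(u)+\theta u)}\big)\nearrow V_0(u)+\theta u.
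$$
The excessive versions $\e^{-1}(1-\widetilde h_\theta)$ were obtained from these functions by an order preserving operation. So they increase everywhere, and their limit is an excessive version of $V_0(u)+\theta u$.

The left-hand side of (\ref{formula}) lies between $\e^{-1}\mu(1-e^{-\e V_\e(u)})$ and $\mu(V_0(u))$, so it tends to $\mu(V_0(u))$. Choosing $\QQ=\PP^\mu$ gives $\mu(V_0(u))\le\Var^{\PP^\mu}(Z)$. If $\mu(V_0(u))<\infty$, the minimizers $\QQ_\e$ satisfy $\Var^{\QQ_\e}(Z)\le\mu(V_0(u))$ and $H(\QQ_\e|\PP^\mu)\le\e\mu(V_0(u))$. Thus $\QQ_\e\to\PP^\mu$ in total variation, and Lemma \ref{var}, i) gives the converse inequality.
\end{proof}

\section{Semimartingales of Markov processes}

For $\alpha>0$ let $\kappa$ be an exponential time of parameter $\alpha$, independent of $\F$ and defined on a product extension of $\Omega$. The {\it $\alpha$-subprocess} $X^\alpha$ equals $X$ before $\kappa$ and $\Delta$ from $\kappa$ on. With respect to its natural filtration it is a Markov process, with transition function $(e^{-\alpha t}P_t)_t$ on $E$. We denote the corresponding entropic variation by $V^\alpha_\e(u)$.

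Semimartingales under $\PP^\mu$ refer to the usual augmentation of $(\F_t)$. Given a stopping time $S$, we say that $Z$ is a {\it semimartingale on $[0,S)$} if it coincides on $[0,S)$ with a semimartingale. If this holds for a sequence of stopping times increasing to $\infty$, then $Z$ is a semimartingale (\cite{Pr05}, Chapter II, Theorem 6). We call $u$ a {\it semimartingale function} if $u(X)$ is a $\PP^x$-semimartingale for all $x\in E$.

\begin{thm}\label{semi}
Assume that $u(X)$ is $\PP^\mu$-a.s.\ right continuous. Let $\alpha,\e>0$ and
$$
\rho_n:=\inf\{t\in D:V^\alpha_\e(u)(X_t)>n\},\qquad\rho:=\lim_n\rho_n.
$$
Then, under $\PP^\mu$:

i) $u(X)$ is a semimartingale on $[0,\rho_n)$ for every $n$. If it is a semimartingale on $[0,S)$, then $S\le\rho$ a.s. In particular, up to null sets $\rho$ does not depend on $\alpha$ and $\e$, and $u(X)$ is a semimartingale if and only if $\rho=\infty$ a.s.

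ii) $\displaystyle\lim_{\e\to0}\mu\big(e^{-\e V_\e^\alpha(u)}\big)=1-\EE^\mu[e^{-\alpha\rho}]$.

iii) $\PP^\mu(\rho>0)>0$ if and only if $\mu([V^\alpha_\e(u)<\infty])>0$.
\end{thm}

By the Markov property, $u(X^\alpha)$ and $(e^{-\alpha t}u(X_t))_t$ have the same mean variation. So Theorems \ref{main} and \ref{semi} yield the following criteria.

\begin{coro}\label{three}
Assume that $u(X)$ is $\PP^x$-a.s.\ right continuous, and let $\alpha>0$. Under $\PP^x$:

i) $(e^{-\alpha t}u(X_t))_t$ is a quasimartingale if and only if $\sup_\e V^\alpha_\e(u)(x)<\infty$.

ii) $u(X)$ is a semimartingale if and only if $\lim_{\e\to0}\e V^\alpha_\e(u)(x)=0$.

iii) $u(X)$ is a semimartingale on $[0,S)$ for some $S$ with $\PP^x(S>0)>0$ if and only if $V^\alpha_\e(u)(x)<\infty$ for one, and then for every, $\e>0$.
\end{coro}

For right processes we obtain the global decomposition.

\begin{coro}\label{decomp}
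Let $X$ be a right process and $u$ a real-valued Borel function. There exist $u_1,u_2:E\to[0,\infty]$ such that
\begin{equation}\label{exc}
1-e^{-u_1}\ \mbox{ and }\ 1-e^{-u_2}\ \mbox{ are $1$-excessive,}
\end{equation}
and such that, for every initial law $\mu$, $u(X)$ is a $\PP^\mu$-semimartingale if and only if, $\PP^\mu$-a.s.,
\begin{equation}\label{path}
\sup_{r\le t}\,(u_1+u_2)(X_r)<\infty\quad\mbox{and}\quad u(X_t)=u_1(X_t)-u_2(X_t)\quad\mbox{for all }t\ge0.
\end{equation}
Condition (\ref{path}) is sufficient for any pair satisfying (\ref{exc}). If $u$ is finely continuous, one can take $u_{1,2}=\frac12(V^1_{1/2}(u)\pm u)$.
\end{coro}

The proof of Theorem \ref{semi} uses two estimates, valid for any Markov process and any $\mu$. For an event $\Gamma$ put
$$
\phi_\Gamma(K):=\sup_{G\in\G(u(X))}\PP^\mu(\Gamma\cap[|G|>K]).
$$

\begin{lem}\label{tails}
For all $K,c>0$,
\begin{gather}
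\mu\big(e^{-\e V_\e(u)}\big)\ge e^{-\e K}\big(\PP^\mu(\Gamma)-\phi_\Gamma(K)\big),\label{t1}\\
\PP^\mu\Big(\Gamma\cap\Big[\sup_{t\in D}V_\e(u)(X_t)>c\Big]\Big)\le e^{-\e(c-K)}+\phi_\Gamma(K).\label{t2}
\end{gather}
\end{lem}

\begin{proof}
By (\ref{dp}), $\mu(e^{-\e V_\e(u)})=\lim_l\EE^\mu[e^{-\e G_{\tau_l}}]$, which gives (\ref{t1}).

Take $\tau=\tau_l$, with the notation of Lemma \ref{one}, and let $A_l:=[\max_kw_k(X_{t_k})>c]$. Let $R$ be the first index $k$ with $w_k(X_{t_k})>c$, and $R:=n$ outside $A_l$. Then $G_{\tau,R}\in\G(Z)$, and (\ref{dp}) gives $\EE^\mu[e^{-\e G_{\tau,R}};A_l]\le e^{-\e c}$. Splitting according to whether $G_{\tau,R}\le K$, we find
$$
\PP^\mu(\Gamma\cap A_l)\le e^{-\e(c-K)}+\phi_\Gamma(K).
$$
For a fixed $t=t_k\in D$ we have $w_k=V_{\e,\tau_l\cap[0,l-t]}(u)$, which increases to $V_\e(u)$ as $l\to\infty$. So $A_l$ increases to $[\sup_{t\in D}V_\e(u)(X_t)>c]$, and (\ref{t2}) follows.
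\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
Let $v:=V^\alpha_\e(u)$ and $s_\theta:=1-e^{-\e(v+\theta u)}$. By (\ref{sub}) for $X^\alpha$, each $(e^{-\alpha t}s_\theta(X_t))_{t\in D}$ is a bounded supermartingale.

i). The right limits of such a process form a c\`adl\`ag supermartingale in the augmented filtration. Hence
$$
Y_t^\pm:=\lim_{r\searrow t,\ r\in D,\ r>t}e^{-\e(v\pm u)(X_r)}
$$
are semimartingales. On $[0,\rho_n)$ we have $Y^\pm\ge c:=e^{-2\e n}$, and $Y^-=e^{2\e Z}Y^+$ by the right continuity of $Z$. So on this interval $Z$ coincides with the semimartingale
$$
\frac1{2\e}\big(\log(Y^-\vee c)-\log(Y^+\vee c)\big).
$$

Conversely, let $Z=Z'$ on $[0,S)$, where $Z'$ is a semimartingale. By independence, $Z'':=Z'1_{[0,\kappa)}$ is a semimartingale for the filtration initially enlarged by $\kappa$. On $[\kappa\le t]$, every element of $\G(Z'')$ is an elementary integral over $[0,t]$, with integrand bounded by $1$, plus a term bounded by $\sup_{r\le t}|Z'_r|$. Since $\kappa<\infty$, the set $\G(Z'')$ is bounded in probability. On $\Gamma:=[\kappa<S]$ we have $u(X^\alpha)=Z''$. Therefore, for the process $X^\alpha$,
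\begin{equation}\label{tight}
\lim_{K\to\infty}\phi_{[\kappa<S]}(K)=0.
\end{equation}
Letting $c\to\infty$ and then $K\to\infty$ in (\ref{t2}), we see that $v(X)$ is bounded on $D\cap[0,\kappa)$ a.s.\ on $\Gamma$. So $\PP^\mu(\rho<\kappa<S)=0$. As $\kappa$ is independent of $(\rho,S)$ and has a positive density, $S\le\rho$ a.s.

ii) and iii). Apply optional sampling to $e^{-\alpha t}s_0(X_t)$ at the first $t\in\tau_l$ with $v(X_t)>n$. Letting $l\to\infty$ gives $\mu(s_0)\ge(1-e^{-\e n})\EE^\mu[e^{-\alpha\rho_n}]$. Hence, for every $\e>0$,
$$
\mu\big(e^{-\e V^\alpha_\e(u)}\big)\le1-\EE^\mu[e^{-\alpha\rho}]=\PP^\mu(\kappa<\rho).
$$
Now keep the times $\rho_n$ obtained from one fixed value of the parameter. By (\ref{t1}), for all $\e,K>0$,
$$
\mu\big(e^{-\e V^\alpha_\e(u)}\big)\ge e^{-\e K}\big(\PP^\mu(\kappa<\rho_n)-\phi_{[\kappa<\rho_n]}(K)\big),
$$
and (\ref{tight}) holds with $S=\rho_n$. These two bounds give iii). They also give ii), on letting $\e\to0$, $K\to\infty$ and $n\to\infty$, in this order.
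\end{proof}

\begin{proof}[Proof of Corollary \ref{decomp}]
Under (\ref{exc}) and (\ref{path}), $e^{-u_i(X)}$ is a semimartingale whose paths are bounded away from $0$ on compact intervals. So $u_i(X)$ is a semimartingale by It\^o's formula, and so is $u(X)$.

For the converse let $v:=V^1_{1/2}(u)$. By Theorem \ref{main}, ii) applied to $X^1$, there is a pair satisfying (\ref{exc}) with $u_{1,2}=\frac12(v\pm u)$ $u$-a.e. Suppose that $u(X)$ is a $\PP^\mu$-semimartingale. Then $\mu$ is $u$-continuous for $X^1$, so a.s.\ $u_{1,2}(X_t)=\frac12(v\pm u)(X_t)$ for all $t\in D$. By Theorem \ref{semi}, i), $v(X)$ is a.s.\ bounded on bounded subsets of $D$. Now (\ref{path}) follows from the right continuity of $u(X)$, $u_1(X)$ and $u_2(X)$.
\end{proof}

\begin{rem}\rm
On $[0,1-e^{-n}]$ we have $-\log(1-y)=e^ny-\chi(y)$, with $\chi$ concave and increasing and $\chi(0)=0$. Extend $\chi$ by a constant to the right; it then preserves $1$-excessive functions. Hence $u_1-u_2$ is a difference of bounded $1$-excessive functions on the finely open set $[u_1+u_2<n]$, and we recover the local description of \cite{CJPS80}. By Corollary \ref{three}, iii), it also holds at a single point: for a finely continuous $u$, the process $u(X)$ is a $\PP^x$-semimartingale up to some strictly positive stopping time if and only if $u$ is a difference of bounded $1$-excessive functions on a fine neighbourhood of $x$.
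\end{rem}

\noindent
{\bf Between quasimartingales and semimartingales.} The intermediate growth rates of the entropic variation can also be identified. The next statement applies to any Markov process, in particular to $X^\alpha$.

\begin{prop}\label{rates}
Let $\mu=\delta_x$ be $u$-continuous and put $\phi:=\phi_\Omega$. Then
$$
\phi(1/\e)\le32\,\e V_\e(u)(x),\qquad1-e^{-\e V_\e(u)(x)}\le\int_0^\infty e^{-y}\phi(y/\e)\,dy.
$$
Consequently, $\e V_\e(u)(x)\to0$ as $\e\to0$ if and only if $\G(u(X))$ is bounded in $\PP^x$-probability. For $0<p<1$, $V_\e(u)(x)=O(\e^{p-1})$ if and only if $\G(u(X))$ is bounded in weak $L^p(\PP^x)$.
\end{prop}

\begin{proof}
For the first inequality we may assume $V_\e(u)(x)<\infty$. Let $\QQ$ be the minimizer in (\ref{formula}), $G\in\G(Z)$ and $A:=[|G|>1/\e]$. By Lemma \ref{var}, iii),
$$
(1-e^{-1})\PP^x(A)\le-\log\EE^x[e^{-1_A}]\le\QQ(A)+H(\QQ|\PP^x)\le20\,\e V_\e(u)(x).
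$$
The second inequality follows from (\ref{dp}), since
$\EE^x[1-e^{-\e G_\tau}]\le\int_0^\infty e^{-y}\PP^x(G_\tau>y/\e)\,dy$.
\end{proof}

\section{Semimartingale functions and transformed Markov processes}

In this section $X$ is a right process. We realize its $1$-subprocess as a right process $Y$, with laws $\PP_1^x$ and its augmented natural filtration.

\begin{thm}\label{markov}
For a real-valued Borel function $u$ the following are equivalent.

i) $u$ is a semimartingale function for $X$.

ii) There are probabilities $\QQ^x$ equivalent to $\PP^x_1$, $x\in E$, such that $(Y,\QQ^x)$ is a right process and $u$ is the difference of two real-valued excessive functions of $(Y,\QQ^x)$.

In this case one can take for $\QQ^x$ the unique minimizer of $\Var^\QQ(u(Y))+H(\QQ|\PP_1^x)$, and for the two functions $\frac12(V^1_1(u)\pm u)$.
\end{thm}

\begin{proof}
ii) $\Rightarrow$ i). Under $\QQ^x$, $u(Y)$ is a difference of non-negative right continuous supermartingales. By Lemma \ref{var}, iii), $\G(u(Y))$ is bounded in $\QQ^x$-probability. Right continuity and boundedness in probability pass to $\PP^x_1$. Hence $u$ is finely continuous, and $\e V^1_\e(u)\to0$ by Proposition \ref{rates}. We conclude by Corollary \ref{three}, ii).

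i) $\Rightarrow$ ii). We apply Section 2 to $Y$ with $\e=1$. Write $v_\tau$ for the resulting function $V_{1,\tau}(u)$, and $v:=V_1^1(u)$. By Corollary \ref{three} and Theorem \ref{main}, ii), $v$ is finite and finely continuous. Let $\QQ^x$ be the minimizer. It is the limit in total variation of $\QQ^x_{\pi_l}$, for any exhausting sequence $(\pi_l)_l$.

{\it Equivalence.} The density of $\QQ^x$ is the $L^1(\PP_1^x)$-limit of $e^{v_{\tau_l}(x)-G_{\tau_l}}\ge e^{-G_{\tau_l}}$. By Corollary \ref{three}, ii) and Proposition \ref{rates}, the variables $G_{\tau_l}$ are bounded in probability. So the limit is a.s.\ positive.

{\it Markov property.} For bounded Borel $f$, the function $Q_sf(x):=\QQ^x[f(Y_s)]=\lim_l\QQ^x_{\tau_l}[f(Y_s)]$ is Borel. Fix $t>0$ and take $\pi_l:=(\tau_l\cap[0,t))\cup(t+\tau_l)$. In the product (\ref{product}) for $\pi_l$, the factors after time $t$ are those for $\tau_l$, shifted by $t$. Hence, if $F$ is bounded and measurable with respect to the past of $Y$ at time $t$,
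$$
\QQ^x_{\pi_l}[Ff(Y_{t+s})]=\QQ^x_{\pi_l}\big[F\,\QQ_{\tau_l}^{Y_t}[f(Y_s)]\big].
$$
Letting $l\to\infty$ we get $\QQ^x[Ff(Y_{t+s})]=\QQ^x[F\,Q_sf(Y_t)]$.

{\it Excessive functions.} With the same $\pi_l$ and for $k\le l$, Lemma \ref{one} and (\ref{any}) give
$$
\QQ^x_{\pi_l}[(v_{\tau_k}\pm u)(Y_t)]\le\QQ^x_{\pi_l}[(v_{\tau_l}\pm u)(Y_t)]\le(v_{\pi_l}\pm u)(x)\le(v\pm u)(x).
$$
The integrands are non-negative, so letting $l\to\infty$ and then $k\to\infty$ we obtain $Q_t(v\pm u)\le v\pm u$. Since $(v\pm u)(Y)$ is $\QQ^x$-a.s.\ right continuous, Fatou's lemma shows that $v\pm u$ are excessive for $(Q_t)_t$.

{\it The right hypotheses.} The process $(Y,\QQ^x)$ is normal, right continuous and Markov, with a Borel transition function. By \cite{Sh88}, Theorem 7.4, it remains to check that $g(Y)$ is a.s.\ right continuous for $g:=\int_0^\infty e^{-\beta t}Q_tf\,dt$, where $\beta>0$ and $f\ge0$ is bounded and Borel. We use essential limits, in the spirit of Walsh \cite{Wa72}.

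For an initial law $\nu$, the measure $\int\QQ^x\nu(dx)$ is equivalent to $\PP_1^\nu$. Under it, $e^{-\beta t}g(Y_t)$ is a supermartingale with continuous mean, so $g(Y)$ has a right continuous modification $W$. By Fubini's theorem, a.s.,
$$
W_t=\lim_nn\int_t^{t+1/n}g(Y_r)\,dr\qquad\mbox{for all }t\ge0.
$$
For $\nu=\delta_y$ and $t=0$ this says that $n\int_0^{1/n}g(Y_r)\,dr\to g(Y_0)$ $\PP_1^y$-a.s., for every $y$. The strong Markov property under $\PP_1^\nu$ now gives $W_R=g(Y_R)$ a.s.\ for each finite stopping time $R$. Both processes are optional, so they are indistinguishable by the section theorem.
\end{proof}

\section{Sharpness and applications}

Again $X$ is a right process, and $(U_\alpha)_{\alpha>0}$ is its resolvent. In the quasimartingale theorem the two terms of the decomposition are only required to be finite. We determine when the same is true for semimartingales. A bounded $1$-excessive function $s$ is {\it regular} if
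$$
\EE^x[e^{-R_n}s(X_{R_n})]\longrightarrow\EE^x[e^{-R}s(X_R)]
$$
for all $x\in E$ and all stopping times $R_n\nearrow R$; cf.\ \cite{BlGe68}, Chapter IV.

\begin{thm}\label{regular}
The following are equivalent.

i) Every bounded $1$-excessive function is regular.

ii) The semimartingale functions are exactly the differences $u_1-u_2$ of real-valued functions satisfying (\ref{exc}).
\end{thm}

\begin{proof}
i) $\Rightarrow$ ii). Every semimartingale function has this form, by Corollary \ref{decomp} with $\mu=\delta_x$ and $t=0$. Conversely, let $u_i$ be finite, with $s:=1-e^{-u_i}$ $1$-excessive. Put $R_n:=\inf\{t\ge0:u_i(X_t)>n\}$ and $R:=\lim_nR_n$. On $[R_n<\infty]$ we have $s(X_{R_n})\ge1-e^{-n}$, so regularity gives $\EE^x[e^{-R}]=\EE^x[e^{-R}s(X_R)]$. Since $s<1$, it follows that $R=\infty$ a.s. Thus (\ref{path}) holds for $u=u_1-u_2$.

ii) $\Rightarrow$ i). Let $s$ be bounded and $1$-excessive, and $s_k:=kU_{k+1}s\nearrow s$. Each $s_k=kU_1(s-s_k)$ is the $1$-potential of a bounded function, hence regular. Fix $\eta>0$ and set
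$$
u:=\sum_{k\ge1}(s-s_k-\eta)^+.
$$
The finely open sets $[s-s_k<\eta]$ cover $E$, and on each of them $u$ equals a finite sum of semimartingale functions. So $u$ is finite and finely continuous, and $V^1_{1/2}(u)<\infty$ on $E$ by Corollary \ref{three}, iii). By Theorem \ref{main}, ii), $u$ is a difference of real-valued functions satisfying (\ref{exc}). By hypothesis $u(X)$ is then a semimartingale, so its paths are locally bounded.

Since $(s_k)_k$ is increasing, $s-s_k\le\eta+u/k$. As $s$ is bounded and $\eta$ is arbitrary, $\sup_te^{-t}(s-s_k)(X_t)\to0$ a.s.\ and in $L^1(\PP^x)$. Hence $s$ is regular.
\end{proof}

\noindent
{\bf Example: Brownian motion.} Let $B$ be Brownian motion in $\mathbb R^d$, $d\ge1$. By \cite{Do54}, a real-valued subharmonic function of $B$ is a continuous local submartingale. In this case the decomposition takes a classical form, with no condition on the paths.

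\begin{coro}
A Borel function $u:\mathbb R^d\to\mathbb R$ is a semimartingale function for $B$ if and only if $u=\log h_2-\log h_1$, where $h_i:\mathbb R^d\to(0,1]$ and $h_i+|\cdot|^2$ is subharmonic on $\mathbb R^d$, $i=1,2$.
\end{coro}

\begin{proof}
For such $h_i$, the processes $h_i(B)$ are continuous, strictly positive semimartingales, so their logarithms are semimartingales. Conversely, take $h_i:=e^{-u_i}$ from Corollary \ref{decomp}. Since $1-h_i$ is $1$-excessive and bounded by $1$, we have $P_th_i\ge h_i-t$ and $P_th_i\to h_i$ as $t\to0$. Hence the smooth functions $P_t(h_i+|\cdot|^2)=P_th_i+|\cdot|^2+td$ increase with $t$. They are subharmonic by the heat equation, and they decrease to $h_i+|\cdot|^2$ as $t\searrow0$.
\end{proof}

\subsection{Final remarks}

a) The conditions of Theorem \ref{regular} can fail. For uniform motion to the right on $\mathbb R$, the function $s(x):=e^x1_{(-\infty,0)}(x)$ is $1$-excessive and $u_1:=-\log(1-s)$ is finite. But $u_1(X)$ explodes as $X$ approaches $0$ from the left.

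b) In (\ref{exc}), $1-e^{-y}$ cannot be replaced by any unbounded increasing $\Psi:\mathbb R_+\to\mathbb R_+$, even for one-dimensional Brownian motion. Choose a smooth $u\ge0$ with $\EE^0[\Psi(u(B_1))]=\infty$; it is a semimartingale function. If $u=u_1-u_2$ with finite $u_1,u_2\ge0$, then $P_1\Psi(u_1)(0)=\infty$. So $\Psi(u_1)$ is not $\alpha$-excessive for any $\alpha$.

c) In Theorem \ref{markov} the killing has to precede the change of measure. Uniform motion admits no other equivalent law, and its semimartingale function $e^{x^2}$ is not a difference of finite $\alpha$-excessive functions, since these are $O(e^{\alpha x})$ as $x\to\infty$.

\end{document}
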